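\documentclass[final,3p,times,number]{elsarticle}

\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\begin{frontmatter}

\title{Temperature and entropy of stationary bumblebee black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the zeroth and first laws for stationary black holes in bumblebee gravity without assuming spherical symmetry, a particular potential, or that the vector field sits at its vacuum value. For non-degenerate horizons on which the time component of the vector vanishes, the temperature is $T=\kappa(1+\gamma B_n^2)^{1/2}/2\pi$ and the entropy is $S=\frac14\oint(1+\gamma B_n^2)^{1/2}d\mathcal A$. Here $\gamma$ is the non-minimal coupling and $B_n$ is the component of the vector normal to the horizon. For the Schwarzschild-like black hole this gives $S=\sqrt{1+l}\,\mathcal A/4$ in place of the commonly used $(1+l)\mathcal A/4$. The two values can be told apart by charging the black hole. We construct charged families, in closed form for vanishing potential and at small charge for every potential with a non-degenerate minimum, and prove that no entropy satisfies their first law with the Hawking temperature $\kappa/2\pi$. We also compute the Euclidean action of the Schwarzschild-like black hole. The naive evaluation disagrees with the Iyer-Wald energy, and smoothing the vector field at the horizon restores the agreement and gives the same $T$ and $S$.
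\end{abstract}

\begin{keyword}
Lorentz symmetry breaking \sep Black hole entropy \sep Covariant phase space \sep Euclidean action
\end{keyword}

\end{frontmatter}

\section{Introduction}
\label{intro}

Quantum gravity is out of direct experimental reach, but it may leave traces at low energy, and a violation of Lorentz invariance is among the best studied of them. In the bumblebee model the violation is spontaneous: a vector field $B_\mu$, coupled to the Ricci tensor with strength $\gamma$, acquires a vacuum value of norm $b$ \cite{KS,Kos}. The simplest black hole of the model is the Schwarzschild-like solution of Ref.~\cite{Casana}, which depends on $l=\gamma b^2$. For charged solutions see Refs.~\cite{Charged,LiLu}, and for rotating ones see Refs.~\cite{Poulis,Ovch,Chen,GuoFan}.

The entropy of these black holes is still unsettled. An \cite{An} applied the Iyer-Wald formalism \cite{Wald,IW} to the Schwarzschild-like solution. Dividing the horizon term by the Hawking temperature $T_H=\kappa/2\pi$, he obtained the entropy $(1+l)\mathcal A/4$, where $\mathcal A$ is the horizon area. The Wald formula gives $(1+l/2)\mathcal A/4$. As in Horndeski gravity \cite{Feng1,Feng2}, the discrepancy arises because the vector is singular on the bifurcation surface. The same prescription has since been applied to further solutions \cite{LiLu,Chen,ZhuLi}, while Komar integrals and a Kerr/CFT calculation point to $\mathcal A/4$ \cite{Chen}. Ref.~\cite{Liu} gives a general decomposition of the non-Wald terms. It is restricted to static spherical solutions, assumes that the horizon term divided by $T_H$ is integrable, and defines an entropy for each family rather than a local functional. The comparison with the Euclidean method was left open in Ref.~\cite{An}.

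There are known reasons to question the use of $T_H$. The work closest to ours is that of Fan \cite{Fan}, on static, maximally symmetric horizons in vector-tensor theories. He found that the horizon term is in general not $T_H$ times an exact form, and that for special couplings it can be rewritten with an ``improved'' temperature and entropy, whose interpretation he left open. Hajian et al.\ \cite{Hajian} proposed that the temperature in Horndeski gravity is set by the effective metric of gravitons. Integrability in spherical symmetry is analysed further in Refs.~\cite{MM1,MM2}, and a disformal frame is used for Einstein-aether theory in Ref.~\cite{Arata}. The idea of modifying the temperature belongs to these works, and we do not claim the spherical case of the horizon formula below as new.

Here we remove the symmetry assumption and determine which pair of temperature and entropy is the consistent one. For the stationary horizons specified in Sec.~\ref{thermo}, in any dimension $D\ge4$ and for any potential, we show that
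\begin{equation}\label{main}
T=\frac{\kappa}{2\pi}\sqrt{1+\gamma B_n^2},\qquad
S=\frac14\oint\sqrt{1+\gamma B_n^2}\;d\mathcal A
\end{equation}
obey the zeroth and first laws. Here $B_n$ is the component of $B_\mu$ normal to the horizon.

The paper is organized as follows. In Sec.~\ref{frame} we rewrite the action in an Einstein frame, and in Sec.~\ref{thermo} we derive the two laws. In Sec.~\ref{charged} we construct charged black holes which exclude $T_H$ and single out Eq.~(\ref{main}). The Euclidean action is computed in Sec.~\ref{euclid}, and Sec.~\ref{concl} contains our conclusions.

\section{Einstein frame of bumblebee gravity}
\label{frame}

We set $G=c=1$ and consider the action
\begin{equation}\label{action}
\int d^Dx\sqrt{-g}\left[\frac{R+\gamma B^\mu B^\nu R_{\mu\nu}}{16\pi}-\frac14B_{\mu\nu}B^{\mu\nu}-V(B^2)-\frac{F_{\mu\nu}F^{\mu\nu}}{16\pi}\right],
\end{equation}
where $B_{\mu\nu}=2\partial_{[\mu}B_{\nu]}$ and $B^2=B_\mu B^\mu$. The field $F=dA$ is an ordinary Maxwell field, which may be set to zero. The potential is smooth and may contain a cosmological constant. If $V(b^2)=V'(b^2)=0$, the theory in $D=4$ has the solution \cite{Casana}
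\begin{equation}\label{casana}
ds^2=-h\,dt^2+\frac{1+l}{h}dr^2+r^2d\Omega^2,\qquad h=1-\frac{2M}{r},
\end{equation}
with $B=b\sqrt{g_{rr}}\,dr$. Its Iyer-Wald energy is $E=\sqrt{1+l}\,M$ \cite{An}.

Throughout we assume $1+\gamma B^2>0$, and we define
\begin{equation}\label{defs}
\phi=e^\chi=\sqrt{1+\gamma B^2},\qquad a_\mu=\frac{B_\mu}{\phi},\qquad k_{\mu\nu}=g_{\mu\nu}-\gamma a_\mu a_\nu,\qquad \hat g_{\mu\nu}=\phi^{\frac{2}{D-2}}k_{\mu\nu}.
\end{equation}
It follows that
\begin{equation}
k^{\mu\nu}=g^{\mu\nu}+\gamma B^\mu B^\nu,\qquad \sqrt{-g}=\phi\sqrt{-k},\qquad \gamma k^{\mu\nu}a_\mu a_\nu=\phi^2-1 .
\end{equation}
The curvature terms in Eq.~(\ref{action}) are therefore $\sqrt{-k}\,\phi\,k^{\mu\nu}R_{\mu\nu}(g)/16\pi$. Taking the coefficient of the Ricci tensor as a new metric is an old device \cite{MFF}, and vector disformal transformations are studied in Refs.~\cite{Foster,Kimura}. For a gradient vector of constant norm, the relation between $g$ and $k$ is the solution-generating map of Refs.~\cite{Poulis,Ovch}. We need the transformed action off shell and for arbitrary $B_\mu$, so we derive it.

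Until Eq.~(\ref{identity}), indices are moved with $k$, and $D_\mu$ is its covariant derivative. Let $f_{\mu\nu}=2\partial_{[\mu}a_{\nu]}$, $e_\mu=f_{\mu\nu}a^\nu$ and $\theta=D_\mu a^\mu$. Since $g^{\mu\nu}=k^{\mu\nu}-\gamma\phi^{-2}a^\mu a^\nu$, the difference between the connections of $g$ and $k$ is
\begin{equation}
C^\lambda{}_{\mu\nu}=\gamma\left(\phi^{-2}a^\lambda W_{\mu\nu}+a_{(\mu}f_{\nu)}{}^\lambda\right),\qquad W_{\mu\nu}=D_{(\mu}a_{\nu)}-\gamma a_{(\mu}e_{\nu)} .
\end{equation}
We have $a\cdot e=0$ and $W^\mu{}_\mu=\theta$. Differentiating $\gamma a^2=\phi^2-1$ gives $\gamma W_{\mu\nu}a^\nu=\phi^2(\partial_\mu\chi-\frac\gamma2e_\mu)$. Hence
\begin{align}
C^\lambda{}_{\lambda\mu}&=\partial_\mu\chi,\qquad k^{\mu\nu}C^\lambda{}_{\mu\nu}=\gamma\left(\phi^{-2}\theta a^\lambda-e^\lambda\right),\\
k^{\mu\nu}C^\lambda{}_{\mu\sigma}C^\sigma{}_{\nu\lambda}&=\left(\partial\chi-\tfrac\gamma2e\right)^2-\gamma e\cdot\left(\partial\chi-\tfrac\gamma2e\right)-\tfrac14\left[\gamma^2e^2+\gamma(\phi^2-1)f^2\right],
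\end{align}
where $f^2=f_{\mu\nu}f^{\mu\nu}$. We insert these in
\begin{equation}
R_{\mu\nu}(g)=R_{\mu\nu}(k)+D_\lambda C^\lambda{}_{\mu\nu}-D_\nu C^\lambda{}_{\lambda\mu}+C^\lambda{}_{\lambda\sigma}C^\sigma{}_{\mu\nu}-C^\lambda{}_{\mu\sigma}C^\sigma{}_{\nu\lambda}
\end{equation}
and set $v^\lambda=\gamma(\phi^{-2}\theta a^\lambda-e^\lambda)-D^\lambda\chi$. The result is
\begin{equation}\label{identity}
\phi\,k^{\mu\nu}R_{\mu\nu}(g)=\phi\left[R(k)+2\gamma\,e\cdot\partial\chi-\frac{\gamma^2}{2}e^2+\frac\gamma4(\phi^2-1)f^2\right]+D_\lambda(\phi v^\lambda).
\end{equation}
The important point is that $\theta$ survives only inside the total derivative. The conformal rescaling in Eq.~(\ref{defs}) then turns $\sqrt{-k}\,\phi R(k)$ into $\sqrt{-\hat g}\,[\hat R-\frac{D-1}{D-2}(\hat\nabla\chi)^2]$ plus another total derivative.

The change of variables $(g,B)\to(\hat g,a)$ is algebraic and invertible. Indeed,
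\begin{equation}
\gamma\hat g^{\mu\nu}a_\mu a_\nu=(\phi^2-1)\,\phi^{-\frac{2}{D-2}},
\end{equation}
and the right side has positive derivative for all $\phi>0$. Thus $\chi$ is a smooth function of $\hat g^{\mu\nu}a_\mu a_\nu$. Since also $dB=\phi(f+d\chi\wedge a)$, the Lagrangian in Eq.~(\ref{action}) equals, up to a total derivative,
\begin{equation}\label{EF}
\hat L=\sqrt{-\hat g}\left[\frac{\hat R}{16\pi}+L_m(\hat g,a,f,d\chi,F)\right],
\end{equation}
where $L_m$ is a smooth algebraic function of its arguments. Neither curvature nor the symmetrized derivative of $a_\mu$ appears in $L_m$ other than through the scalar $\chi$.

\section{Thermodynamics of stationary bumblebee black holes}
\label{thermo}

We first specify the horizons. Let $\xi=\partial_\tau$ be the horizon generator, and let all fields be independent of $\tau$. Near the horizon we use coordinates $(\tau,x^i)=(\tau,\rho,y^A)$. Here $\rho\ge0$, and $y^A$ are coordinates on a closed connected manifold $\Sigma$. We require
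\begin{equation}\label{class}
ds^2=-\rho^2n\,d\tau^2+2\rho^2m_i\,d\tau\,dx^i+q_{ij}dx^idx^j,\qquad B=\rho^2\bar B\,d\tau+B_idx^i,\qquad A=\rho^2\bar A\,d\tau+A_idx^i .
\end{equation}
All coefficient functions are smooth up to $\rho=0$, with $n>0$ and $q_{ij}$ positive definite, and $1+\gamma B^2>0$ holds at $\rho=0$ as well. Variations are derivatives of smooth families of this form.

A smooth bifurcate Killing horizon has this form in co-rotating Rindler coordinates. Smoothness of the vector on the bifurcation surface would force $B_\rho=0$ at $\rho=0$, and we do not impose this. The solution (\ref{casana}) is therefore included. No symmetry of $\Sigma$ is assumed. The surface gravity and the normal component of the vector are
\begin{equation}
\kappa=\sqrt{n\,q^{\rho\rho}}\,\Big|_{\rho=0},\qquad B_n=\frac{q^{\rho i}B_i}{\sqrt{q^{\rho\rho}}}\bigg|_{\rho=0},
\end{equation}
and both may depend on $y^A$.

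The pair $(\hat g,a)$ again has the form (\ref{class}). At $\rho=0$ we have $k^{\rho\rho}=q^{\rho\rho}(1+\gamma B_n^2)$ and $\det k_{ij}=\phi^{-2}\det q_{ij}$, and $k$ has the same $n$ as $g$. The area element of $g$ is $\sqrt{q^{\rho\rho}\det q}\,d^{D-2}y$, and similarly for $k$. The conformal factor leaves the surface gravity unchanged and multiplies the area element by $\phi$. Therefore
\begin{equation}\label{hat}
\hat\kappa=\kappa\sqrt{1+\gamma B_n^2},\qquad d\hat{\mathcal A}=\sqrt{1+\gamma B_n^2}\;d\mathcal A .
\end{equation}

Next we recall the Iyer-Wald identities \cite{Wald,IW}. Let $\Theta^\mu(\delta)$ be the symplectic potential density. For any vector field $\zeta$, a solution satisfies
\begin{equation}\label{noether}
\Theta^\mu(\pounds_\zeta)-\zeta^\mu L=\partial_\nu\mathcal Q_\zeta^{\mu\nu}.
\end{equation}
If $\xi$ is a symmetry of the solution and $\delta$ solves the linearized equations, then
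\begin{equation}\label{dH}
\delta H=\oint(\delta\mathcal Q_\xi-i_\xi\Theta)=\oint d^{D-2}y\,\left(\delta\mathcal Q_\xi^{\tau\rho}+\Theta^\rho\right)
\end{equation}
is the same on all homologous surfaces. A variation $\pounds_\eta$ contributes nothing to it, because $\eta$ can be cut off near one such surface. So it does not matter that the coordinates in Eq.~(\ref{class}) depend on the solution.

The quantity $\delta H$ may be computed from $\hat L$. If two Lagrangians differ by $d\mu$, their potentials differ by $\delta\mu+dY(\delta)$, and their Noether charges differ by $i_\xi\mu+Y(\pounds_\xi)$ up to an exact form \cite{IW,WaldClosed,JKM}. The integrands of Eq.~(\ref{dH}) then differ by $\delta Y(\pounds_\xi)-\pounds_\xi Y(\delta)$ up to an exact form. This vanishes when $\xi$ is a symmetry. We apply this at $\rho>0$, where all fields are smooth, and take $\rho\to0$ afterwards.

Consider first the contribution of $L_m$. With $p^\mu=\partial L_m/\partial(\partial_\mu\chi)$, and with antisymmetric momenta $\Pi^{\mu\nu}=\partial L_m/\partial(\partial_\mu a_\nu)$ and $\Pi_A^{\mu\nu}=\partial L_m/\partial(\partial_\mu A_\nu)$, it is
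\begin{equation}\label{matter}
\Theta_m^\mu=\sqrt{-\hat g}\left(p^\mu\delta\chi+\Pi^{\mu\nu}\delta a_\nu+\Pi_A^{\mu\nu}\delta A_\nu\right),\qquad
\mathcal Q_m^{\mu\nu}=\sqrt{-\hat g}\left(\Pi^{\mu\nu}a_\tau+\Pi_A^{\mu\nu}A_\tau\right).
\end{equation}
In the coframe $(\rho\,d\tau,dx^i)$ the metric $\hat g$ is smooth and non-degenerate up to $\rho=0$. The components of $a$, $A$, $f$, $F$ and $d\chi$ in this coframe are smooth as well, and hence so are those of the momenta and of all the variations. Since $\sqrt{-\hat g}=O(\rho)$, we get $\Theta_m^\rho=O(\rho)$. Moreover $\Pi^{\tau\rho},\Pi_A^{\tau\rho}=O(\rho^{-1})$ and $a_\tau,A_\tau=O(\rho^2)$, so $\mathcal Q_m^{\tau\rho}$ and its variation are $O(\rho^2)$. Thus $L_m$ does not contribute at the horizon.

For the Einstein-Hilbert term, let $\mathsf h_{ab}$ and $K_{ab}$ be the induced metric and extrinsic curvature of a surface $\rho={\rm const}$ in $\hat g$. The standard expressions are
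\begin{equation}
\Theta^\rho_{EH}=-\frac{\sqrt{-\mathsf h}}{16\pi}\left(2\delta K+K^{ab}\delta\mathsf h_{ab}\right)+\partial_ac^a,\qquad
\mathcal Q_{EH}^{\mu\nu}=-\frac{\sqrt{-\hat g}}{8\pi}\hat\nabla^{[\mu}\xi^{\nu]} .
\end{equation}
The tangential divergence $\partial_ac^a$ integrates to zero over $\Sigma$. Write $\mathsf h_{\tau\tau}=-N^2$, so that $N=O(\rho)$, and let $\hat\sigma$ be the determinant of the horizon metric. Equation (\ref{class}) gives
\begin{equation}
K_{\tau\tau}=-\hat\kappa N+O(\rho^2),\quad K_{\tau A}=O(\rho),\quad K_{AB}=O(1),\quad \sqrt{-\mathsf h}=N\sqrt{\hat\sigma}+O(\rho^2).
\end{equation}
It also gives $\mathsf h^{\tau\tau}=-N^{-2}+O(1)$ and $\delta\mathsf h_{\tau A}=O(\rho^2)$, with $\mathsf h^{\tau A}$ and $\mathsf h^{AB}$ bounded. Consequently
\begin{equation}
K=\frac{\hat\kappa}{N}+O(1),\qquad K^{ab}\delta\mathsf h_{ab}=\frac{2\hat\kappa\,\delta N}{N^2}+O(1),\qquad \hat\nabla^{[\tau}\xi^{\rho]}=-\frac{\hat\kappa\sqrt{\hat g^{\rho\rho}}}{N}+O(1).
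\end{equation}
These expansions may be varied term by term. The terms with $\delta N$ cancel in $\Theta^\rho_{EH}$, and for the full theory we obtain
\begin{equation}\label{limits}
\lim_{\rho\to0}\oint\Theta^\rho\,d^{D-2}y=-\frac1{8\pi}\oint\delta\hat\kappa\;d\hat{\mathcal A},\qquad
\lim_{\rho\to0}\mathcal Q_\xi^{\tau\rho}=\frac{\hat\kappa\sqrt{\hat\sigma}}{8\pi}.
\end{equation}
No field equation was used in Eq.~(\ref{limits}).

The zeroth law follows from the first of these limits. Take $\zeta=\zeta^A(y)\partial_A$ in Eq.~(\ref{noether}) and integrate the $\rho$ component over $\Sigma$. We have $\zeta^\rho=0$, and $\mathcal Q_\zeta$ is independent of $\tau$, so $\oint\Theta^\rho(\pounds_\zeta)\,d^{D-2}y=0$ for every $\rho>0$. The variation $\pounds_\zeta$ preserves the form (\ref{class}) and has $\delta\hat\kappa=\zeta^A\partial_A\hat\kappa$. Hence
\begin{equation}
\oint\zeta^A\partial_A\hat\kappa\;d\hat{\mathcal A}=0\quad\text{for all }\zeta .
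\end{equation}
Choosing $\zeta$ to be the gradient of $\hat\kappa$ shows that $\hat\kappa$ is constant. By Eq.~(\ref{hat}), \emph{the field equations force the temperature $T$ of Eq.~(\ref{main}) to be constant on the horizon}. If $g$ itself has a smooth bifurcate horizon, then $\kappa$ is also constant \cite{KayWald}, and so is $\gamma B_n^2$.

For the first law we insert both limits in Eq.~(\ref{dH}). The terms with $\delta\hat\kappa$ cancel, and the zeroth law lets us take $\hat\kappa$ out of the integral:
\begin{equation}\label{dHplus}
\delta H_+=\frac1{8\pi}\oint\hat\kappa\;\delta(d\hat{\mathcal A})=T\,\delta S .
\end{equation}
Whenever the boundary conditions define an energy, angular momenta and a charge through $\delta H_\infty=\delta E-\Omega_I\delta J_I-\Phi\,\delta Q$, we conclude that
\begin{equation}\label{first}
\delta E=T\,\delta S+\Omega_I\,\delta J_I+\Phi\,\delta Q ,
\end{equation}
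\emph{with $T$ and $S$ given by Eq.~(\ref{main}), for every family of solutions of the form (\ref{class})}. The potential never entered the derivation, so it may also be replaced by a Lagrange multiplier constraint.

We close this section with some consequences and examples. The Wald formula gives $S_W=\frac14\oint(1+\frac\gamma2B_n^2)\,d\mathcal A$, so that
\begin{equation}
S_W-S=\frac18\oint\left(\sqrt{1+\gamma B_n^2}-1\right)^2d\mathcal A\ \ge\ 0 .
\end{equation}
The Wald entropy is thus an upper bound, and it is correct to first order in $\gamma B_n^2$. For $\gamma\ne0$ it is exact precisely when $B_n=0$.

For the solution (\ref{casana}) we have $B_n=b$, and therefore
\begin{equation}\label{neutral}
T=\frac1{8\pi M},\qquad S=\sqrt{1+l}\;\frac{\mathcal A}{4}.
\end{equation}
The product $T\delta S$ agrees with Ref.~\cite{An}. What differs is its factorization, which a one-parameter family cannot determine.

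More generally, suppose that $dB=F=0$ and $B^2=b^2$, with $V(b^2)=V'(b^2)=0$. The function $L_m$ vanishes to second order on such configurations. It therefore drops out of the field equations and of Eq.~(\ref{matter}). The equations reduce to $R_{\mu\nu}(k)=0$, as found in Ref.~\cite{Poulis}, and $\delta H$ is $\sqrt{1+l}$ times its value in general relativity for the metric $k$. This statement needs no condition on $B_\tau$. It accounts for the factor $\sqrt{1+l}$ in the mass, angular momentum and $\delta H_+$ of the rotating five-dimensional black hole of Ref.~\cite{Chen}.

Two examples from this sector show what is missed in spherical symmetry. First let $k$ be the Schwarzschild metric times a circle $z\sim z+L_z$, and let $\rho$ be the proper radial distance in $k$. Take $a=b(\cos\alpha\,d\rho+\sin\alpha\,dz)$ with constant $\alpha$. After shifting $z$ by a multiple of $\rho$,
\begin{equation}
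ds^2=-h\,dt^2+\frac{1+l}{1+l\sin^2\alpha}\,d\rho^2+r^2d\Omega^2+(1+l\sin^2\alpha)\,dz^2,\qquad 1+\gamma B_n^2=\frac{1+l}{1+l\sin^2\alpha}.
\end{equation}
Both $\kappa$ and $\mathcal A$ depend on $\alpha$. Equation (\ref{main}) nevertheless gives $T=1/8\pi M$ and $S=4\pi\sqrt{1+l}\,M^2L_z$, as required by $E=\sqrt{1+l}\,ML_z$. A formula built from $B^2$ instead of $B_n^2$ would fail here.

Second, let $k$ be any vacuum black hole with a bifurcate horizon, and let $\Psi_0$ be a function on $\Sigma$ whose gradient has norm $|d\Psi_0|_k<1$. The stationary eikonal equation $|d\Psi|_k=1$ with $\Psi|_\Sigma=\Psi_0$ is non-characteristic, so it has a smooth solution near $\rho=0$. Then $a=b\,d\Psi$ gives a local solution of the form (\ref{class}), with
\begin{equation}
\kappa=2\pi T\,\sqrt{\frac{1+l\,|d\Psi_0|_k^2}{1+l}} .
\end{equation}
For $l\ne0$ and non-constant $\Psi_0$, the Hawking temperature varies over the horizon while $T$ does not.

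\section{Charged Schwarzschild-like bumblebee black holes}
\label{charged}

To decide between $T$ and $T_H$ we need black holes of a single theory, with a single asymptotic vacuum, on which $B_n$ varies independently of the area. Electric charge provides them. From now on $D=4$, $l\neq0$, $V(b^2)=V'(b^2)=0$, and we write $\phi_0=e^{\chi_0}=\sqrt{1+l}$. Unlike Ref.~\cite{Charged}, we keep the Maxwell field minimally coupled and let $B^2$ vary.

Take a static spherical metric, a radial vector $B$ and a radial electric field. These are the general fields invariant under time translations, $O(3)$, and time reversal combined with $A\to-A$. The reduced equations therefore imply the full ones. On this ansatz $f=0$ and $dB=0$. Where $B\ne0$ we may use $\chi$ in place of $B_r$, and Eq.~(\ref{EF}) becomes
\begin{equation}\label{EMD}
16\pi\hat L=\sqrt{-\hat g}\left[\hat R-\frac32(\hat\nabla\chi)^2-U(\chi)-e^{-\chi}\hat F^2\right],\qquad U=16\pi e^{-\chi}\,V\!\left(\frac{e^{2\chi}-1}{\gamma}\right).
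\end{equation}
This is Einstein-Maxwell-dilaton theory. We parametrize the metric as
\begin{equation}
d\hat s^2=-\phi_0\frac{e^\nu P}{x}\,dt^2+\frac{xe^\nu}{P}\,dx^2+x^2d\Omega^2,
\end{equation}
with $\nu\to0$ and $\chi\to\chi_0$ at infinity, so that $g_{tt}\to-1$. With $Q$ the electric charge, the independent equations are
\begin{equation}\label{odes}
\nu'=\frac34x\chi'^2,\qquad P'=e^\nu\left(1-\frac{x^2U}{2}-\frac{Q^2e^\chi}{x^2}\right),\qquad 3(xP\chi')'=e^\nu\left(x^2U_\chi+\frac{2Q^2e^\chi}{x^2}\right).
\end{equation}
Suppose that $e^{-\nu}P=x-2m+o(1)$ and $\chi-\chi_0=O(1/x)$. Then $\hat g$ is asymptotically flat, the scalar does not contribute to $\delta H_\infty$, and $\delta H_\infty=\delta E-\Phi\,\delta Q$ with $E=\sqrt{\phi_0}\,m$.

Consider first $V\equiv0$. Then Eq.~(\ref{EMD}) has the black holes of Refs.~\cite{GM,GHS}, with dilaton coupling $1/\sqrt3$. Transforming them back with Eq.~(\ref{defs}), we find that $g$ is \emph{exactly the neutral metric (\ref{casana})}, while
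\begin{equation}\label{exact}
\gamma B^2=l-(1+l)\frac{r_-}{r},\qquad F=\frac{\sqrt{1+l}\,Q}{r^2}\,dr\wedge dt,\qquad r_-=\frac{2Q^2}{3M}.
\end{equation}
This can be checked directly in Eq.~(\ref{odes}) by using
\begin{equation}
\phi=\phi_0\sqrt{1-\frac{r_-}{r}},\quad x^2=\phi r^2,\quad e^\nu dx=\sqrt{\phi_0}\,dr,\quad P=\sqrt{\phi_0}\,h\left(r-\frac{3r_-}4\right),\quad xP\chi'=\frac{\sqrt{\phi_0}}2\,h\,r_- .
\end{equation}
For $l>0$ the vector is real outside the horizon when $Q^2\le3M^2l/(1+l)$. For $-1<l<0$ the allowed range is $Q^2<3M^2$. The thermodynamic quantities are
\begin{equation}
E=\phi_0\left(M+\frac{Q^2}{6M}\right),\quad \Phi=\frac{\phi_0Q}{2M},\quad T=\frac{1}{8\pi M}\sqrt{1-\frac{Q^2}{3M^2}},\quad S=4\pi\phi_0M^2\sqrt{1-\frac{Q^2}{3M^2}} .
\end{equation}
They satisfy
\begin{equation}
\delta E-\Phi\,\delta Q=\phi_0\left[\left(1-\frac{Q^2}{6M^2}\right)\delta M-\frac{Q}{6M}\,\delta Q\right]=T\,\delta S,
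\end{equation}
in agreement with Eq.~(\ref{first}). The Hawking temperature $T_H=1/(8\pi M\phi_0)$ does not depend on $Q$, and the exterior derivative on parameter space gives
\begin{equation}\label{curl}
\delta\left(\frac{\delta E-\Phi\,\delta Q}{T_H}\right)=\frac{8\pi(1+l)\,Q}{3M}\;\delta M\wedge\delta Q\ \ne\ 0 .
\end{equation}
So no function of $M$ and $Q$ is an entropy conjugate to $T_H$.

This failure is not an artifact of $V\equiv0$. We now prove that it occurs for every potential with $V''(b^2)>0$, which includes the usual quadratic one. The dilaton is then massive, as in Refs.~\cite{GH,HH}, with
\begin{equation}
\mu^2=\frac13U_{\chi\chi}(\chi_0)=\frac{64\pi\phi_0^3V''(b^2)}{3\gamma^2}>0 .
\end{equation}
Put the horizon at $x=x_h$. Set $s=x/x_h$, $q=Q^2/x_h^2$ and $\psi=\chi-\chi_0$, and rescale $P$ by $x_h$. The first two equations in (\ref{odes}) are solved by
\begin{equation}\label{nuP}
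\nu=-\frac34\int_s^\infty s\,\psi'^2ds,\qquad P=\int_1^se^\nu\left(1-\frac{x_h^2s^2U}{2}-\frac{qe^\chi}{s^2}\right)ds ,
\end{equation}
and the third becomes
\begin{equation}\label{N}
\mathcal N(\psi;x_h,q)\equiv(sP\psi')'-\frac{e^\nu}{3}\left(x_h^2s^2U_\chi+\frac{2qe^\chi}{s^2}\right)=0 .
\end{equation}

Let $\mathcal Y$ be the Banach space of continuous functions on $[1,\infty)$ with norm $\|j\|=\sup s^2|j|$. Let $\mathcal X$ consist of the $C^1$ functions $\psi$ for which $w=s(s-1)\psi'$ is $C^1$ and the norm $\sup s^4(|\psi|+|\psi'|)+\|w'\|$ is finite. Writing $P=(s-1)p$, the function $p$ is the average of $P'$ over $[1,s]$, and
\begin{equation}
(sP\psi')'=p\,w'+s\psi'(P'-p).
\end{equation}
Since $U=O(\psi^2)$ and $U_\chi=O(\psi)$, both $p$ and $P'$ are bounded and depend smoothly on $\psi$ in the supremum norm. Hence $\mathcal N$ is a smooth map from a neighbourhood of $0\in\mathcal X$ to $\mathcal Y$, and it is smooth in $(x_h,q)$ as well. It vanishes at $\psi=0$, $q=0$, where its derivative is
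\begin{equation}
\mathcal L\psi=\big(s(s-1)\psi'\big)'-\mu^2x_h^2s^2\psi .
\end{equation}

The operator $\mathcal L$ obeys a maximum principle. At a non-negative maximum of $\psi$ we have $\mathcal L\psi\le0$, and the inequality is strict if the maximum is positive. This includes the endpoint, where $\mathcal L\psi=\psi'(1)-\mu^2x_h^2\psi(1)$. In particular $\mathcal L$ is injective on $\mathcal X$.

To see that $\mathcal L$ is onto, take $\omega=(s+s_0)^{-4}$ with $s_0^2=40/(\mu x_h)^2$. Then
\begin{equation}
\mathcal L\omega\le s^2\left(\frac{20}{(s+s_0)^2}-\mu^2x_h^2\right)\omega\le-\frac{c}{s^{2}}
\end{equation}
for some $c>0$. The equation $\mathcal L\psi=j$, integrated twice from $s=1$, is a Volterra equation and has a regular solution for every value of $\psi(1)$. The regular homogeneous solution is positive, so we can arrange $\psi(s_1)=0$ at any $s_1>1$. The maximum principle then gives $|\psi|\le\|j\|\,\omega/c$ on $[1,s_1]$, and the equation gives $|w'|\le C\|j\|s^{-2}$. Integrating from $s=1$ bounds $\psi'$ on $[1,2]$. Every later unit interval contains a point with $|\psi'|\le C\|j\|s^{-4}$, by the mean value theorem, and the bound on $w'$ extends this to the whole interval. The constants do not depend on $s_1$. Letting $s_1\to\infty$ along a subsequence yields a solution in $\mathcal X$. Thus $\mathcal L:\mathcal X\to\mathcal Y$ is an isomorphism.

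By the implicit function theorem, Eq.~(\ref{N}) has a solution for every $x_h$ and all sufficiently small $q$. It depends smoothly on both parameters, and
\begin{equation}
\psi=q\,\eta+O(q^2),\qquad \mathcal L\eta=\frac{2\phi_0}{3s^2}>0 .
\end{equation}
Since $\eta$ decays and cannot have a non-negative maximum, $\eta<0$ everywhere, including at $s=1$.

These solutions are black holes. For small $q$ we have $p>0$, and $B^2$ stays close to $b^2$. By Eq.~(\ref{N}), $3sp\psi'$ is the average over $[1,s]$ of a smooth function of $(s,\psi,\nu)$, and by Eq.~(\ref{nuP}) so is $p$. Induction then shows that $\psi$, $\nu$ and $p$ are smooth up to $s=1$. Hence $g$ has a smooth non-degenerate horizon. At infinity $\psi=O(s^{-4})$, $\nu=O(s^{-6})$ and $P=s+{\rm const}+O(1/s)$. So the solutions approach the same vacuum as Eq.~(\ref{casana}) and have finite energy.

On this family $S=\pi x_h^2$ and $T=\phi_hT_H$, where $\phi_h=\phi_0[1+q\,\eta(1)+O(q^2)]$ is the horizon value of $\phi$. The first law gives
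\begin{equation}
\frac{\delta E-\Phi\,\delta Q}{T_H}=\phi_h\,\delta S .
\end{equation}
This form is not closed, because $\phi_h$ varies with the charge at fixed $S$. We conclude that \emph{for $V\equiv0$, and for every potential with a non-degenerate minimum at $b^2$, no entropy satisfies the first law of the charged black holes with the Hawking temperature}. In particular, the value $(1+l)\mathcal A/4$ has no extension to these families that is conjugate to $T_H$.

The same families determine the entropy. Suppose that $\delta E-\Phi\,\delta Q=T'\delta S'$ for some temperature $T'$, and that $S'$ is the area times a function of $B_n^2$. Then $S'=u(\phi_h)S$ for some function $u$, and $\delta S'\wedge\delta S=0$. Since $\delta\phi_h\wedge\delta S\ne0$, the function $u$ is constant. \emph{On these families Eq.~(\ref{main}) is therefore the only pair with an entropy of this form, up to $(T,S)\to(T/u,uS)$ with constant $u$.}

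For $V\equiv0$ and $l>0$ the constant is fixed by a reversible process. Start from the neutral black hole with mass parameter $M_0$ and charge it along the adiabat $\delta E=\Phi\,\delta Q$. This curve is defined without reference to any temperature, and on it $M^2(M^2-Q^2/3)=M_0^4$. It ends at $Q^2=3M^2l/(1+l)$, where Eq.~(\ref{exact}) gives $B=b\sqrt{1+l}\,dr$. All fields are then smooth on the bifurcation surface, so Wald's theorem applies and the entropy is one quarter of the area. At this endpoint
\begin{equation}
\frac{\mathcal A_{\rm end}}4=4\pi M^2=\sqrt{1+l}\;4\pi M_0^2 .
\end{equation}
Entropy is constant along an adiabat, so the neutral black hole has the entropy (\ref{neutral}), and $u=1$.

\section{Euclidean action of the Schwarzschild-like bumblebee black hole}
\label{euclid}

We now obtain Eq.~(\ref{neutral}) from the Euclidean action \cite{GibHaw,York}, for either sign of $l$ and any potential that is smooth on $[0,b^2]$. A Euclidean derivation of a modified temperature in a different theory is given in Ref.~\cite{KL}. We consider static spherical fields with radial $B$ and $F=0$ in a cavity $r\le r_c$, with Euclidean time of period $\beta$. In this section $K$ and $\mathsf h$ refer to a surface of constant $r$ in the metric $g$.

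The corresponding mean curvature in the metric $k$ is $K_k=\phi K$. For a radial vector the normal component of $v^\lambda$ is $(1-\phi^{-2})K_k$. The total derivative in Eq.~(\ref{identity}) therefore has the flux
\begin{equation}\label{flux}
\oint\sqrt{\mathsf h}\,(\phi^2-1)K .
\end{equation}
This fixes the boundary term of the action:
\begin{equation}\label{IE}
I=-\frac1{16\pi}\int\sqrt g\left(R+\gamma B^\mu B^\nu R_{\mu\nu}-16\pi V\right)-\frac1{16\pi}\oint\sqrt{\mathsf h}\left[(1+\phi^2)K-\frac{4\phi}{r_c}\right].
\end{equation}
Indeed, for fields that are smooth in the whole cavity, Eqs.~(\ref{identity}) and (\ref{flux}) and the conformal rescaling turn it into
\begin{equation}\label{IEhat}
I=-\frac1{16\pi}\int\sqrt{\hat g}\left[\hat R-\frac32(\hat\nabla\chi)^2-U\right]-\frac1{8\pi}\oint\sqrt{\hat{\mathsf h}}\left(\hat K-\frac{2}{\sqrt\phi\,r_c}\right).
\end{equation}
This is the usual Dirichlet action with flat-space subtraction. For the solution (\ref{casana}), $k$ is the Schwarzschild metric and $\hat g=\phi_0k$. The boundary term in Eq.~(\ref{IEhat}) is then
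\begin{equation}\label{bdy}
\beta\phi_0\left[r_c\left(\sqrt{h(r_c)}-h(r_c)\right)-\frac M2\right]\ \longrightarrow\ \frac{\beta E}{2}\qquad(r_c\to\infty).
\end{equation}

The naive procedure takes $\beta=1/T_H$, so that $g$ is smooth, and integrates Eq.~(\ref{IE}) over $r>2M$. The vector is discontinuous at the tip of the Euclidean geometry, and the flux (\ref{flux}) has the non-zero limit $l\kappa\beta\mathcal A=2\pi l\mathcal A$ there. Hence
\begin{equation}\label{naive}
I_{\rm naive}=\frac{\beta E}2+\frac{l\mathcal A}{8}=\beta E-S_W=\frac{1+3l/2}{1+l}\,\frac{\beta^2}{16\pi}.
\end{equation}
The derivative $\partial_\beta I_{\rm naive}$ equals $(1+3l/2)E/(1+l)$, which is not $E$. So the mismatch anticipated in Ref.~\cite{An} does occur.

The remedy is to evaluate Eq.~(\ref{IE}) on smooth fields. Let $\beta$ be arbitrary and write $k=N^2d\tau^2+d\rho^2+r^2d\Omega^2$, where $N=\rho/4M+O(\rho^3)$ and $r=2M+O(\rho^2)$. We make two changes in the region $\rho<\epsilon$.

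First we smooth the cone, as in Ref.~\cite{FS}. We replace $N$ by a positive function $N_\epsilon$ that equals $2\pi\rho/\beta$ near $\rho=0$ and whose derivative is bounded uniformly in $\epsilon$. We take $\hat g_\epsilon$ to be $\phi_0$ times the resulting metric.

Second we switch the vector off by setting $B^2=b^2\lambda_\epsilon^2$. The smooth function $\lambda_\epsilon$ rises from $0$ at $\rho\le\epsilon^2$ to $1$ at $\rho\ge\epsilon$, with $|\lambda_\epsilon'|\le C/(\rho|\ln\epsilon|)$. Through Eq.~(\ref{defs}) these data define smooth fields $(g_\epsilon,B_\epsilon)$ that coincide with the solution for $\rho\ge\epsilon$. For them Eqs.~(\ref{IE}) and (\ref{IEhat}) agree.

The potential contributes $O(\epsilon^2)$ to the action. The gradient term is bounded by a constant times
\begin{equation}
\int_{\epsilon^2}^\epsilon\rho\,\lambda_\epsilon'^2\,d\rho=O\!\left(\frac1{|\ln\epsilon|}\right).
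\end{equation}
The curvature term comes only from $\rho<\epsilon$. There $N_\epsilon r^2R=-2(r^2N_\epsilon')'+N_\epsilon(2-2r'^2-4rr'')$, so
\begin{equation}
-\frac1{16\pi}\int\sqrt{\hat g_\epsilon}\,\hat R_\epsilon\ \longrightarrow\ -2\beta\phi_0M^2\left(\frac{2\pi}\beta-\frac1{4M}\right).
\end{equation}
Adding Eq.~(\ref{bdy}), we obtain
\begin{equation}\label{Ireg}
\lim_{r_c\to\infty}\lim_{\epsilon\to0}I=\sqrt{1+l}\left(\beta M-4\pi M^2\right)=\beta E-S .
\end{equation}
Any other bounded radial profile of the vector in a shrinking core changes the limit only through the gradient term, which is non-negative. For the metrics $\hat g_\epsilon$, Eq.~(\ref{Ireg}) is therefore the least limiting value of the action over such profiles.

Equation (\ref{Ireg}) is stationary in $M$ exactly when $\beta=8\pi M=1/T$. There $I=\sqrt{1+l}\,\beta^2/16\pi$, and
\begin{equation}
\partial_\beta I=\sqrt{1+l}\,M,\qquad \beta\,\partial_\beta I-I=\sqrt{1+l}\;\frac{\mathcal A}4 .
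\end{equation}
The Euclidean method thus reproduces the Iyer-Wald energy and both quantities in Eq.~(\ref{neutral}). At this period $\hat g$ is smooth, whereas $g$ has a cone of angle $2\pi/\sqrt{1+l}$. The entropy also acquires a simple meaning. At the centre of the smoothed configuration $B_\epsilon=0$ and $g_\epsilon=\hat g_\epsilon$, so the central sphere has physical area $\sqrt{1+l}\,\mathcal A$. The entropy $S$ is one quarter of that area.

\section{Conclusion and Discussion}
\label{concl}

We have shown that stationary bumblebee black holes of the form (\ref{class}) obey a zeroth law and a first law with the local temperature and entropy (\ref{main}). This holds without spherical symmetry, for any potential and in any dimension $D\ge4$. The two quantities are the surface gravity over $2\pi$ and a quarter of the area in the metric $\hat g$, for which the gravitational action is that of Einstein. This gives the improved temperature of Ref.~\cite{Fan} a geometric counterpart in bumblebee gravity, in the spirit of Ref.~\cite{Hajian}. For the Schwarzschild-like black hole we keep the energy of Ref.~\cite{An} and change the entropy to $\sqrt{1+l}\,\mathcal A/4$. The charged families rule out the Hawking temperature as an integrating factor, and the Euclidean action confirms the normalization.

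Several questions remain. Fields minimally coupled to $g$ still radiate at $T_H$, so they are not in equilibrium with the black hole at the temperature $T$. Unequal temperatures are known to threaten the generalized second law in Lorentz-violating theories \cite{DS}. We have not proved a second law, and we have not studied the stability of the solutions.

Moreover, we have not treated extremal horizons. Horizons with $B_\mu\xi^\mu\ne0$ are covered only for a closed vector at its vacuum value. In that case the horizons of $g$ and $\hat g$ differ, and outside that sector Eq.~(\ref{matter}) can produce additional work terms. It would also be interesting to repeat the Kerr/CFT calculation of Ref.~\cite{Chen} in the Einstein frame and compare it with Eq.~(\ref{main}).

\end{document}
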